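\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{main}{Theorem~\ref{mainthm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{rmk}{Comment}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oC}{\overline{\mathfrak{C}}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\bS}[1]{\boldsymbol{\Sigma}_{#1}}
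\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}

\begin{document}

\title{Weak real mice and scales without closed games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunningham proved that if $\M$ is a weak real mouse whose sets of reals are determined, then the first boldface pointclass $\bS{m}(\M)$ not included in $\M$ has the scale property. We give a short proof. We isolate a countable family of sets of reals in $\M$ and show, by taking a limit model, that the collection of all norms in this family is a scale on each of its members.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question that guides Cunningham's analysis \cite{Part1,Part2,Part3} of the real core model $K(\R)$.

\begin{question}[Q] For which iterable real premice $\M$ and which $m\ge1$ is the boldface pointclass $\bS{m}(\M)$ scaled?
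\end{question}

The lightface class $\Sigma_1(\M)$ has the scale property whenever $\M\models\AD$ \cite[Theorem 4.4]{Crcm}. The principal boldface result is Theorem 6.1 of \cite{Part2}, and our purpose is to give a simpler proof of it.

\begin{main}[Cunningham; $\ZF+\DC$] If $\M$ is a weak real mouse, $\M\models\AD$ and $m=m(\M)$, then $\bS{m}(\M)$ has the scale property.
\end{main}

Here $m(\M)$ is the first level of definability at which $\M$ produces a new set of reals. Weakness says that $\M$ can be lengthened to an iterable premouse, and that some $\Sigma_m$ type is realized for the first time in $\M$. No determinacy is assumed for sets outside $\M$.

The proof in \cite{Part2} adapts Steel's treatment of weak gaps in $L(\R)$ \cite{SteelL}, which rests on Moschovakis' closed game representations \cite{MoCo}. A player describes a model, certifies that it is iterable, and proves that each of its parameters is minimal. The winning positions are identified by forcing, and their complexity is computed with the Coding Lemma. There are three cases, each with its own game. Analogous theorems for extender mice and hybrid mice, under additional determinacy or structural hypotheses, are due to Steel \cite{SteelK,SteelW} and to Schlutzenberg and Trang \cite{ST}. These arguments bring in further machinery, such as the analysis of local HOD or mouse capturing.

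The proof below has a single construction. It uses no closed game, no forcing, no Coding Lemma, and no criterion for iterability. We quote only general facts about premice, listed in section~\ref{wrm}. None of them mentions scales, determinacy or weakness, and no result of \cite{Part2} is assumed.

Several ingredients are borrowed. It was Steel's idea \cite{SteelL} to use a new type to keep a model from being too short, and to write a $\Sigma_m$ set as a countable union of simpler sets. The two halves of Lemma~\ref{extend} are the ``inf'' and ``fake sup'' arguments from the periodicity theorems \cite{Mosch,MoCo}. Limit models controlled by norms on theories and on ordinals belong to the Martin--Solovay tradition \cite{MS}, and are explicit in Schlutzenberg's work \cite{Sch}. Comparison by means of a filter of critical points goes back to Kunen \cite{Kunen}, and our minimal embedding is chosen as in the weak Dodd--Jensen lemma \cite{NS}. The transfer of weakness to an iterate and the final passage to a union are as in \cite{Part2}. Our contribution is to apply the periodicity arguments directly to convergent sequences, for all definable norms at once, and to identify the resulting limit model by a comparison of order types.

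In sections~\ref{wrm}--\ref{final} we shall, in turn,
\begin{itemize}
\item recall weak real mice and state the facts that we quote,
\item describe the plan of the proof,
\item give a criterion for all definable norms to form a scale,
\item verify this criterion for a weak real mouse,
\item deduce Theorem~\ref{mainthm}.
\end{itemize}

\subsection*{Preliminaries and notation}

Our base theory is $\ZF+\DC$. Thus $\omega_1$ is regular and countable elementary substructures exist. We put $\R={}^\omega\omega$ and identify relations on reals and integers with sets of reals.

A \emph{scale} on $P\subseteq\R$ is a sequence of maps $\varphi_i\colon P\to\OR$ with the following property: if reals $x_n\in P$ converge to $x$ and each $\varphi_i(x_n)$ has an eventual value $\lambda_i$, then $x\in P$ and $\varphi_i(x)\le\lambda_i$ for all $i$. Put $\varphi_i=\infty$ off $P$. The scale is a \emph{$\Gamma$-scale} if the two relations
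\[x\in P\land\varphi_i(x)\le\varphi_i(y),\qquad x\in P\land\varphi_i(x)<\varphi_i(y)\]
of $(i,x,y)$ are in $\Gamma$. The pointclass $\Gamma$ has the \emph{scale property} if each of its members has a $\Gamma$-scale.

Finite sets of ordinals are wellordered by the $\Sigma_0$ relation ``$s\ne t$ and $\max(s\triangle t)\in t$,'' and ``least'' refers to this order. A $\Sigma_j$ formula may have blocks of like quantifiers, possibly empty, which we write as single quantifiers. The class $\bS{j}(\N)$ allows arbitrary parameters from $\N$, and $\prec_j$ denotes $\Sigma_j$-elementary substructure. We use the same letter for a structure and its domain.

\section{Weak real mice}\label{wrm}

A \emph{real premouse} is a structure $\N=(J^\mu_\alpha(\R),\in,\R,\kappa,\mu)$ in which $\mu$ is an $\R$-complete normal measure on $\kappa$. Here $\R$ and $\kappa$ are constants and $\mu$ is a predicate. Its proper initial segments are obtained by decreasing $\alpha$. A \emph{real mouse} $\M$ has an integer $\nn=n(\M)$ with $\rho^{\nn+1}_\M\le\kappa<\rho^{\nn}_\M$, and is iterable by way of its $\nn$th reduct $\oM$; see \cite[subsection 3.4]{Part1}. We write $\oC$ for the $\nn$th reduct of the core of $\M$.

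\begin{definition}[\cite{Part2}]\label{weak}
For a real mouse $\M$, let $m=m(\M)$ be the least integer, if there is one, such that some $\bS{m}(\M)$ set of reals is not in $\M$. Then $m>n(\M)$. The mouse $\M$ is \emph{weak} if $m$ exists and
\begin{enumerate}
\item some iterable real premouse has $\M$ as a proper initial segment;
\item for some $a\in\M$, the set $\Upsilon$ of parameter-free $\Sigma_m$ and $\Pi_m$ formulae true of $a$ in $\M$ is realized in no proper initial segment of $\M$.
\end{enumerate}
\end{definition}

We need three standard facts. The first concerns the Jensen hierarchy \cite{Jensen} above the reals; see \cite[1.4--1.8]{Crcm}.

\begin{fact}\label{hier} Let $\N$ be a real premouse.
\begin{enumerate}
\item $\N$ is closed under the rudimentary functions and under $u\mapsto u\cap\mu$. It is the union of its levels $S_\gamma$. The proper initial segments of the sequence of levels belong to $\N$, and being such a segment is a $\Sigma_0$ property.
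\item Each set in $\N$ is included in the range of a function $g\in\N$ with $\dom g\subseteq[\OR]^{<\omega}\times\R$.
\item A $\Sigma_1$ formula, independent of $\N$, defines a map $f$ of $[\OR^\N]^{<\omega}\times\R$ onto $\N$.
\end{enumerate}
\end{fact}

The second describes iterated ultrapowers; see \cite[section 2]{Crcm} and \cite[subsection 3.2]{Part1}. It also applies to premice with additional predicates, such as $\oC$.

\begin{fact}\label{iter} Let $\N$ be an iterable premouse containing all reals, with iterates $\N_\alpha$, embeddings $\pi_{\alpha\beta}$ and critical points $\kappa_\alpha=\kappa^{\N_\alpha}$.
\begin{enumerate}
\item $\pi_{\alpha\beta}$ is $\Sigma_1$-elementary and is the identity on $\R\cup\kappa_\alpha$. The sequence of the $\kappa_\alpha$ is increasing and continuous. All the $\N_\alpha$ have the same sets of reals.
\item Each element of $\N_\theta$ has the form $\pi_{0\theta}(g)(\kappa_{\vec\xi}\,)$, where $g\in\N$, $\xi_1<\dots<\xi_l<\theta$ and $\kappa_{\vec\xi}=\seq{\kappa_{\xi_1},\dots,\kappa_{\xi_l}}$.
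\item Let $\chi$ be $\Sigma_0$, $u\in\N_\alpha$ and $\alpha\le\xi_1<\dots<\xi_l<\theta$. Then $\N_\theta\models\chi(\pi_{\alpha\theta}(u),\kappa_{\vec\xi}\,)$ if and only if, in $\N_\alpha$, the set $\{\vec\beta:\chi(u,\vec\beta)\}$ has measure one for the $l$-fold product of $\mu$. The latter relation of $u$ and $l$ is $\Delta_1(\N_\alpha)$.
\end{enumerate}
\end{fact}

Say that a structure $\mathcal Q$ \emph{has $\Sigma_j$ Skolem hulls} if for each $b\in\mathcal Q$ there is a partial $\bS{j}(\mathcal Q)$ map $h\colon\R\to\mathcal Q$ with $\R\cup\{b\}\subseteq\ran h\prec_j\mathcal Q$. This is the usual consequence of having a $\Sigma_j$ Skolem function.

\begin{fact}\label{fine} Let $\M$ be a real mouse with $n(\M)=\nn$ and $m(\M)=\nn+k$.
\begin{enumerate}
\item $\oM$ is a premouse iterate of $\oC$.
\item $\M$ and $\oC$ have the same sets of reals, and $\bS{\nn+j}(\M)=\bS{j}(\oC)$ as pointclasses for $j\ge1$.
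\item There is a partial map $d$ of $\oM$ onto $\M$ such that, for $j\ge1$ and each $\Sigma_{\nn+j}$ formula $\chi$, the relation ``$d(\vec u)$ is defined and $\M\models\chi(d(\vec u),\vec y)$'' of $\vec u\in\oM$ and $\vec y\in\R$ is $\Sigma_j(\oM)$. If $\nn\ge1$, then $\M$ has $\Sigma_\nn$ Skolem hulls.
\item There is a partial $\bS{k}(\oC)$ map of $\R$ onto $\oC$. If $k\ge2$, then $\oC$ has $\Sigma_{k-1}$ Skolem hulls.
\end{enumerate}
\end{fact}

For (1) see \cite[subsection 3.4]{Part1} or \cite[subsection 1.1]{Part3}, and for (2) see \cite[Lemma 2.19]{Cfsrm}. Item (3) is the theory of master codes for the $\nn$-sound structure $\M$; see \cite[section 1]{Cfsrm} and \cite[section 3]{Part1}. The map $d$ is composed of the $\Sigma_1$ Skolem functions of the successive reducts, and is the identity when $\nn=0$. Item (4) expresses the soundness of the core; see \cite[Lemma 3.71 and Corollary 3.72]{Part1} and \cite[Corollary 1.32]{Cfsrm}. When $k=1$ it is immediate, since $\oC$ is then the $\Sigma_1$ hull of the reals and one parameter.

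\section{The idea behind the proof of Theorem~\ref{mainthm}}\label{idea}

We shall choose a countable family $\A$ of relations in $\M$, closed under real quantification, and use every norm whose prewellordering lies in $\A$. There is then nothing to prove about the complexity of an individual norm. The task is to show that these norms form a scale.

Suppose that all of them are eventually constant along $\seq{x_n:n\in\omega}$. The periodicity arguments let us adjoin further sequences with the same property, some providing witnesses and others converging to prescribed reals. Evaluating Skolem terms along these sequences gives a limit model $\K$. An ordinal-valued term induces a norm, so the ordinals of $\K$ are represented by constant sequences. Hence $\K$ is wellfounded.

We evaluate the terms in an elementary extension $\W$ of $\M$ whose measure is generated by $\omega_1$ indiscernibles, and we put all these indiscernibles into $\K$. Then $\K$ and a suitable $Y\prec\W$ collapse to levels of one hierarchy. The type $\Upsilon$ forces these levels to coincide. The resulting isomorphism cannot move an ordinal upward, so it fixes our parameters if they were chosen minimally. It therefore sends a term evaluated along a sequence to the same term evaluated at the limit. This is the continuity that a scale requires.

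\section{Stable sequences and scales}\label{stable}

No mice occur in this section. Let $\G$ be a countable set of finitary relations on $\R$ that contains the arithmetical relations. Let $\A$ be the countable set of relations definable without parameters in the structure $(\R,(A)_{A\in\G})$. We assume that every \emph{section}
\[A_{\vec r}=\{x:A(x,\vec r)\}\qquad(A\in\A,\ \vec r\in\R)\]
is determined.

\subsection{Stable sets of threads}

\begin{definition}
An \emph{$\A$-norm} is a map $\varphi$ of some $\R^l$ onto an ordinal such that the relation $\varphi(\vec x)\le\varphi(\vec y)$ is in $\A$. A \emph{thread} is a sequence $z=\seq{z_n:n\in\omega}$ of reals. A set $Z$ of threads is \emph{stable} if $\varphi(\vec z_n)$ is eventually constant for each $\A$-norm $\varphi$ and each tuple $\vec z$ from $Z$ of the right length.
\end{definition}

Along a stable set, any map into a wellorder whose induced prewellordering lies in $\A$ is eventually constant. In particular, the truth value of $A(\vec z_n)$ is eventually constant for $A\in\A$, and each $z\in Z$ converges to a real $z_\infty$.

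\begin{lemma}\label{extend} Let $Z$ be a finite nonempty stable set.
\begin{enumerate}
\item Suppose that $A\in\A$, $\vec z\in Z$, and $\exists y\,A(\vec z_n,y)$ for all large $n$. Then there is a thread $w$ such that $Z\cup\{w\}$ is stable and $A(\vec z_n,w_n)$ for all large $n$.
\item For each real $y$ there is a thread $w$ such that $Z\cup\{w\}$ is stable and $w_\infty=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By coding tuples we may assume that $Z=\{z\}$. List the $\A$-norms on $\R^2$ as $\varphi_0,\varphi_1,\dots$, and order the values of $\Psi_i=\seq{\varphi_0,\dots,\varphi_i}$ lexicographically. The set $\{z,w\}$ is stable provided that $\Psi_i(z_n,w_n)$ is eventually constant for each $i$.

(1) For large $n$, choose $w_n$ to minimize $\Psi_n(z_n,y)$ subject to $A(z_n,y)$. If also $n\ge i$, then $\Psi_i(z_n,w_n)$ is the value at $z_n$ of the map
\[x\mapsto\min\{\Psi_i(x,y):A(x,y)\},\]
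where $\min\emptyset=\infty$. This map induces a prewellordering in $\A$, so it is eventually constant along $z$.

(2) For $s\in{}^i\omega$ let $N_s$ be the set of reals extending $s$. Given $x$ and $x'$, let players I and II alternately play the remaining digits of reals $u\in N_s$ and $v\in N_s$ respectively. Player I moves first, and II wins if $\Psi_i(x,u)\le\Psi_i(x',v)$. This game is determined. Write $x\le_s x'$ if II has a winning strategy. The relation $\le_s$ is in $\A$.

We recall why $\le_s$ is a prewellordering. Regard strategies as maps from $N_s$ to $N_s$. In the usual ultrametric, those of II are the nonexpanding maps, and those of I contract distances by a fixed factor. Using the identity and composition, we see that $\le_s$ is reflexive and transitive. If $x\not\le_s x'$, then I has a strategy $\tau$ with $\Psi_i(x',v)<\Psi_i(x,\tau(v))$ for all $v$, and $\tau$ witnesses $x'\le_s x$. Finally, suppose that $x_n\not\le_s x_{n+1}$ for all $n$, with such strategies $\tau_n$. For a fixed $v\in N_s$ the reals $v_n=\lim_r\tau_n\circ\dots\circ\tau_r(v)$ satisfy $v_n=\tau_n(v_{n+1})$. So $\Psi_i(x_n,v_n)$ is strictly decreasing, which is impossible.

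Now fix $y$. By stability there are $n_0<n_1<\cdots$ such that $z_{n+1}\le_{y\res i}z_n$ for all $n\ge n_i$. For $n_i\le n<n_{i+1}$ put $i(n)=i$, and choose a nonexpanding map $\tau_n$ of $N_{y\res i}$ into itself with
\begin{equation}\label{descend}
\Psi_{i(n)}(z_{n+1},u)\le\Psi_{i(n)}(z_n,\tau_n(u))\quad\text{for all }u\in N_{y\res i(n)}.
\end{equation}
For $n\ge n_0$ let
\[w_n=\lim_{r\to\infty}\tau_n\circ\dots\circ\tau_r(y),\]
and choose the earlier $w_n$ arbitrarily. The limit exists because $\tau_{r+1}(y)$ agrees with $y$ below $i(r+1)$, so that the $r$th and $(r+1)$st terms also agree below $i(r+1)$. We have $w_n\in N_{y\res i(n)}$, and hence $w_\infty=y$. By continuity, $w_n=\tau_n(w_{n+1})$. Thus \eqref{descend} shows that $\Psi_i(z_n,w_n)$ is nonincreasing for $n\ge n_i$, and so it is eventually constant.
\end{proof}

\subsection{The scale of all norms}

Fix a finite tuple $p$ of sets, one of which is $\G$, and a sufficiently large limit ordinal $\lambda$. Call $X$ \emph{suitable} if $X\prec V_\lambda$ is countable and $p\in X$. All members of $\A$ and all $\A$-norms belong to such an $X$.

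\begin{definition}\label{full}
Let $X$ be suitable. A stable set $Z\subseteq X$ is \emph{full over $X$} if
\begin{enumerate}
\item whenever $A\in\A$, $\vec z\in Z$ and $\exists y\,A(\vec z_n,y)$ for all large $n$, some $w\in Z$ satisfies $A(\vec z_n,w_n)$ for all large $n$;
\item $\{z_\infty:z\in Z\}=\R\cap X$.
\end{enumerate}
It is \emph{correct} if, for all $A\in\G$ and $\vec z\in Z$,
\begin{equation}\label{cont}
A(\vec z_\infty)\iff A(\vec z_n)\text{ for all large }n.
\end{equation}
\end{definition}

\begin{theorem}\label{criterion}
Suppose that every set that is full over a suitable $X$ is correct. Let $A\in\A$ have arity $1+l$, and let $\vec r\in\R^l$. Then the maps $x\mapsto\varphi(x,\vec r)$, where $\varphi$ ranges over the $\A$-norms on $\R^{1+l}$, form a scale on $A_{\vec r}$.
\end{theorem}

\begin{proof}
Suppose that $x_n\in A_{\vec r}$ and that all these maps are eventually constant along $\seq{x_n:n\in\omega}$. This thread and the constant threads given by $\vec r$ form a finite stable set. Choose a suitable $X$ containing them. By elementarity, the threads provided by Lemma~\ref{extend} for a finite stable subset of $X$ can be found in $X$. Definition~\ref{full} imposes countably many requirements. Meeting them one at a time, we extend our finite set to a set $Z$ that is full over $X$.

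By hypothesis, \eqref{cont} holds for the relations in $\G$. It extends to all relations in $\A$ by induction on formulae. The connectives cause no difficulty, since truth values are eventually constant. If $\exists y\,A'(\vec z_\infty,y)$, then there is a witness in $X$, and it is the limit of a thread in $Z$. Conversely, if $\exists y\,A'(\vec z_n,y)$ for all large $n$, then $Z$ contains a thread of witnesses. In each direction the induction hypothesis completes the step. In particular, $\lim x_n\in A_{\vec r}$.

Let $\varphi$ be an $\A$-norm. For $\vec z\in Z$ let $\varphi^*(\vec z)$ be the eventual value of $\varphi(\vec z_n)$, and note that $\varphi^*(\vec z)\in X$. It remains to show that $\varphi(\vec z_\infty)\le\varphi^*(\vec z)$. Otherwise, take a counterexample with $\varphi^*(\vec z)$ least. Since $\ran\varphi$ is an ordinal, some tuple in $X$ has norm $\varphi^*(\vec z)$. Write this tuple as $\vec w_\infty$ with $\vec w\in Z$. Then $\varphi(\vec w_\infty)<\varphi(\vec z_\infty)$, so \eqref{cont} gives
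\[\varphi^*(\vec w)<\varphi^*(\vec z)=\varphi(\vec w_\infty).\]
Thus $\vec w$ is a smaller counterexample.
\end{proof}

\section{Hulls of a weak mouse}\label{hulls}

In this section $\M$ is a weak real mouse, $m=m(\M)=\nn+k$ with $\nn=n(\M)$, and $\Upsilon$ is a type as in Definition~\ref{weak}. No determinacy is used here.

\subsection{Terms}

\begin{definition}
Let $\Phi$ be the set of Boolean combinations of $\Sigma_{m-1}$ formulae. The \emph{basic functions} of a real premouse are the rudimentary functions and $u\mapsto u\cap\mu$. When $m>1$ we also include the map $f$ of Fact~\ref{hier} and, for each $\Sigma_{m-1}$ formula $\chi$, the map
\[s_\chi(\vec u)=\text{the least }s\in[\OR]^{<\omega}\text{ such that }\chi(s,\vec u).\]
Undefined values are set equal to $\emptyset$. A \emph{term} is a formal composition of basic functions.
\end{definition}

The graph of each basic function is defined by a formula in $\Phi$. When $m=1$, the terms define exactly the functions rudimentary in $\mu$. We recall that this class is closed under $\Sigma_0$ separation and under taking images of sets \cite{Jensen}.

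\begin{lemma}\label{small}
If $\chi\in\Phi$, $\vec t$ is a tuple of terms and $\vec a\in\M$, then
\[\{\vec x\in\R^l:\M\models\chi(\vec t(\vec x,\vec a))\}\in\M.\]
\end{lemma}

\begin{proof}
For $m=1$ this is rudimentary closure. Let $m>1$, and put $a=\seq{\vec a}$. It suffices to find a partial map $e\colon\R\to\M$, with range $H$, such that
\begin{enumerate}
\item[(i)] $\R\cup\{a\}\subseteq H\prec_{m-1}\M$;
\item[(ii)] for each $\Sigma_{m-1}$ formula $\vartheta$, the set of tuples $(\vec x,\vec y)$ of reals such that $e(\vec x)$ is defined and $\M\models\vartheta(e(\vec x),\vec y)$ is in $\M$.
\end{enumerate}
Indeed, by (i), $H$ is closed under the basic functions and computes them correctly. For $s_\vartheta$, this is because the existence of a smaller solution is a $\Sigma_{m-1}$ statement. So the set in the lemma is definable over $H$ from $a$. Replacing quantifiers over $H$ by quantifiers over $\dom e$ shows that it is projective in finitely many of the sets in (ii). Hence it belongs to $\M$.

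If $k=1$, then Fact~\ref{fine}(3) gives a $\bS{m-1}(\M)$ map satisfying (i), and (ii) holds by the minimality of $m$.

Let $k\ge2$. We shall lift a hull of $\oC$ to $\M$, using countably many critical points. Write $\oM=\oC_\theta$. For $g\in\oC$ and $\vec\xi\in\theta^{<\omega}$ put $[g,\vec\xi\,]=\pi_{0\theta}(g)(\kappa_{\vec\xi}\,)$, or $\emptyset$ if this is undefined. Let $T_0(\vec\xi\,)$ be the order pattern of $\vec\xi$, and let
\[T_{r+1}(\vec\xi\,)=\bigl(T_r(\vec\xi\,),\{T_r(\vec\xi^{\,\frown}\vec\eta):\vec\eta\in\theta^{<\omega}\}\bigr).\]
By Fact~\ref{iter}(2,3) and induction on $r$, the truth in $\oM$ of a $\Sigma_r$ formula at $[g_1,\vec\xi_1],\dots,[g_i,\vec\xi_i]$ depends only on the functions, the lengths of the tuples, and the value of $T_r$ at their concatenation. The definition of $T_r$ is absolute to $L$, so its values lie in $L\cap V_{\omega+\omega}$. This set is countable, because the existence of an iterable real premouse implies that of $0^\#$ (indeed of $\R^\#$; see \cite[subsection 2.2]{Part3}).

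Write $a=d([g,\vec\xi\,])$, with $d$ as in Fact~\ref{fine}(3). Closing off in $\omega$ steps, we obtain a countable $S\subseteq\theta$ containing $\vec\xi$ with this property: for each $r$ and each tuple from $S$, every value of $T_r$ attained by an extension of that tuple is attained by an extension from $S$. The Tarski--Vaught test gives
\[U=\{[g',\vec\eta\,]:g'\in\oC,\ \vec\eta\in S^{<\omega}\}\prec\oM.\]
List $S^{<\omega}$ as $\seq{\vec\eta_i:i\in\omega}$. Define a surjection $d'\colon\oC\to U$ by $d'(\seq{g',i})=[g',\vec\eta_i]$, with value $\emptyset$ elsewhere. One real records all order patterns among the $\vec\eta_i$. By Fact~\ref{iter}(3), $\Sigma_0$ relations of $\oM$ pull back under $d'$ to relations that are $\Delta_1$ over $\oC$ in this real. Additional real arguments may be left unchanged. Since $U\prec\oM$, it follows that $\Sigma_{k-1}$ relations pull back to $\Sigma_{k-1}$ relations. By Fact~\ref{fine}(3), therefore, for each $\Sigma_{m-1}$ formula $\vartheta$ the relation
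\begin{equation}\label{pull}
d(d'(\vec u))\text{ is defined and }\M\models\vartheta(d(d'(\vec u)),\vec y)
\end{equation}
of $\vec u\in\oC$ and $\vec y\in\R$ is $\Sigma_{k-1}$ over $\oC$ in a real.

By Fact~\ref{fine}(4), take a partial $\bS{k-1}(\oC)$ map $h$ on $\R$ such that $\ran h\prec_{k-1}\oC$ contains all reals and a preimage of $a$ under $d\circ d'$. Put $e=d\circ d'\circ h$. The sets in (ii) are $\bS{k-1}(\oC)$, so they are in $\M$ by Fact~\ref{fine}(2) and the minimality of $m$. For (i), suppose that $\M\models\exists v\,\vartheta(v,e(\vec x),\vec y)$, with $\vartheta$ in $\Sigma_{m-1}$. Since $U\prec\oM$, Fact~\ref{fine}(3) gives a witness of the form $d(d'(u))$. By the complexity of \eqref{pull}, we can take $u\in\ran h$. So there is a witness in $H$. This gives $H\prec_{m-1}\M$ and, when $\vartheta$ is $v=y$, also $\R\subseteq H$.
\end{proof}

\subsection{Parameters and indiscernibles}

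\begin{lemma}\label{setup}
There are a real premouse $\W$, an elementary embedding $\pi\colon\M\to\W$, a countable $B\prec_m\W$, and a closed cofinal set $I\subseteq\kappa^\W$ of order type $\omega_1$ with the following properties.
\begin{enumerate}
\item $\W$ and $\M$ have the same sets of reals.
\item $B$ realizes $\Upsilon$, but no proper initial segment of $\W$ does.
\item If $e\colon B\to\W$ is $\Sigma_m$-elementary and $e(\alpha)\le\alpha$ for all ordinals $\alpha\in B$, then $e$ is the identity.
\item For $c\in I$, the members of $I\setminus c$ are order indiscernibles for $\W$ over the parameters in $\R\cup B\cup\ran\pi\cup c$.
\item A subset of $\kappa^\W$ in $\W$ contains a tail of $I$ if it is in $\mu^\W$, and is disjoint from a tail of $I$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\M$ be a proper initial segment of the iterable real premouse $\N$, so that $\M\in\N$. Iterate $\N$ for $\omega_1$ steps, and put $\W=\pi_{0\omega_1}(\M)$ and $\pi=\pi_{0\omega_1}\res\M$. Then $\pi$ is fully elementary. Every set of reals in $\N_{\omega_1}$ belongs to $\N$ and is fixed by $\pi_{0\omega_1}$, which gives (1). The assertion that no proper initial segment realizes $\Upsilon$ is first order in a real coding $\Upsilon$. So it passes from $\M$ to $\W$.

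Take a countable $B_0\prec\W$ realizing $\Upsilon$, and list its finite sets of ordinals as $s_0,s_1,\dots$. Let $E_0$ be the set of $\Sigma_m$-elementary maps $B_0\to\W$. Let $E_{i+1}$ consist of those $e\in E_i$ for which $e(s_i)$ is least. Each element of $B_0$ is $f(s_i,x)$ for some $i$ and some real $x\in B_0$. All members of $E_{i+1}$ agree on this element, since they fix reals and commute with $f$. These eventual values define a map $e_0$, which agrees on any finite set with the members of $E_i$ for all large $i$. Hence $e_0$ is the unique member of $\bigcap_iE_i$.

Put $B=\ran e_0$. Then $B\prec_m\W$ and (2) holds. If $e$ is as in (3), then $e(s)\le s$ for each finite set of ordinals $s\in B$. By induction, $e\circ e_0\in E_i$ for all $i$. So $e\circ e_0=e_0$, proving (3).

Since $\omega_1$ is regular, $B\subseteq\ran\pi_{\alpha\omega_1}$ for some $\alpha<\omega_1$. Let $I=\{\kappa_\xi:\alpha\le\xi<\omega_1\}$. For $c=\kappa_\xi\in I$, the range of $\pi_{\xi\omega_1}$ contains the structure $\W$ and all the parameters in (4). So (4) follows from Fact~\ref{iter}(3). Each element of $\W$ is in the range of some $\pi_{\xi\omega_1}$ with $\xi<\omega_1$, and the case $l=1$ of the same fact gives (5).
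\end{proof}

Fix these objects, and write $\kappa=\kappa^\W$. From now on terms are evaluated in $\W$ and may contain constants from $B$. Let $\G$ consist of the relations
\[\{\vec x\in\R^l:\W\models\chi(\vec t(\vec x,\vec c\,))\},\]
where $\chi\in\Phi$, $\vec t$ is a tuple of terms and $\vec c$ is an increasing tuple from $I$. By Lemma~\ref{setup}(4), such a relation does not depend on the choice of $\vec c$. So $\G$ is countable, and it contains the arithmetical relations. Let $\A$ be generated from $\G$ as in section~\ref{stable}.

For fixed $\chi$ and $\vec t$, Lemma~\ref{small} is a first order statement about $\M$, and hence it holds in $\W$. Thus $\G\subseteq\M$ by Lemma~\ref{setup}(1). Since $\M$ is rudimentarily closed and $\R\in\M$, we conclude that
\begin{equation}\label{inM}
\A\subseteq\M.
\end{equation}

\begin{lemma}\label{skolem} Let $\vec x$ range over reals and $\vec c$ over ordinals below $\kappa$.
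\begin{enumerate}
\item If $m=1$, then for each term $t$ the set of all values $t(\vec x,\vec c\,)$ is an element of $B$.
\item Let $\exists v\,\chi(v,\vec u)$ be $\Sigma_{m-1}$, the quantifier being bounded if $m=1$. For any terms $\vec t$ there is a term $t'$ such that, for all $\vec x$ and $\vec c$,
\[\W\models\exists v\,\chi(v,\vec t(\vec x,\vec c\,))\rightarrow(\exists y\in\R)\,\chi(t'(\vec x,y,\vec c\,),\vec t(\vec x,\vec c\,)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This set is obtained from $\R$, $\kappa$ and the constants of $t$ by a function rudimentary in $\mu$, and $B\prec_1\W$.

(2) If $m>1$, let $\vartheta(s,y,\vec u)$ be the formula $\exists v\,(v=f(s,y)\land\chi(v,\vec u))$, written with the $\Sigma_1$ definition of Fact~\ref{hier}(3). Take $t'=f(s_\vartheta(y,\vec t\,),y)$.

If $m=1$, then by (1) all possible witnesses lie in a single set in $B$. By Fact~\ref{hier}(2) and $B\prec_1\W$, this set is included in the range of some $g\in B$ with $\dom g\subseteq[\OR]^{<\omega}\times\R$. Let $t'$ be $g(s,y)$ for the least $s$ that makes $g(s,y)$ a witness, and $\emptyset$ if there is no such $s$. This value is the union of a $\Sigma_0$ definable subset of $\ran g$, so it is given by a term.
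\end{proof}

\subsection{The limit model}

Fix any $q\in\ran\pi$, and define suitability using $p=(\G,\W,B,I,q)$. Let $Z$ be full over a suitable $X$. The \emph{limit model} $\K$ consists of the sequences
\[\seq{t(\vec z_n,\vec c\,):n\in\omega}\qquad(t\text{ a term},\ \vec z\in Z,\ \vec c\in I),\]
taken modulo eventual equality. We write $[u_n]$ for the class of $\seq{u_n:n\in\omega}$. The predicates $\in$ and $\mu$ hold in $\K$ when they hold in $\W$ for all large $n$. We identify the elements of $B\cup I$, among them the constants $\R$ and $\kappa$, with the classes of their constant sequences.

\begin{theorem}\label{limit} Let $X$, $Z$ and $\K$ be as above.
\begin{enumerate}
\item For $\chi\in\Phi$, we have $\K\models\chi([\vec u_n])$ if and only if $\W\models\chi(\vec u_n)$ for all large $n$.
\item There is an elementary embedding $j\colon\K\to\W$ such that $q\in\ran j$ and $j([z_n])=z_\infty$ for all $z\in Z$.
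\item $Z$ is correct.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) by induction on $\chi$. The truth value of $\chi(\vec u_n)$ is eventually constant, by stability and the definition of $\G$. This takes care of the connectives. Suppose that $\W\models\exists v\,\chi(v,\vec t(\vec z_n,\vec c\,))$ for all large $n$, and let $t'$ be given by Lemma~\ref{skolem}(2). By fullness there is a $w\in Z$ such that $t'(\vec z_n,w_n,\vec c\,)$ is a witness for all large $n$. Its class is a witness in $\K$. The converse direction is immediate, and (1) follows.

Consequently the inclusion of $B$ in $\K$ is $\Sigma_m$-elementary. Indeed, a witness in $B$ to a $\Sigma_m$ statement about elements of $B$ remains a witness in $\K$. A witness in $\K$ yields one in $\W$, and hence one in $B$. In particular, $\K$ realizes $\Upsilon$.

Let $\sigma=\R\cap X$, and let $Y$ be the set of elements definable in $\W$ from parameters in $\sigma\cup B\cup\{q\}\cup I$.

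\begin{clm}\label{c1} $Y\prec\W$, $Y\cap\R=\sigma$, and $Y\cap c$ is countable for each $c\in I$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{c1}]
Consider a nonempty set of reals definable over $\W$ from these parameters. By Lemma~\ref{setup}(4), we may take the indiscernibles in its definition to be the first few members of $I$. So the set belongs to $X$, and it meets $\sigma$. Applied to singletons, this gives $Y\cap\R=\sigma$. If $\W\models\exists v\,\vartheta(v)$, where $\vartheta$ has parameters in $Y$, it gives a $y\in\sigma$ with $\W\models\exists s\,\vartheta(f(s,y))$. For the least such $s$ we have $f(s,y)\in Y$. Thus $Y\prec\W$.

In the definition of an ordinal below $c$, the indiscernibles $\ge c$ may be replaced by the first few members of $I\setminus c$, again by Lemma~\ref{setup}(4). Since $I\cap c$ is countable, only countably many definitions remain.
\end{proof}

\begin{clm}\label{c2} Each ordinal of $\K$ is represented by a constant sequence with value in $Y$. The model $\K$ is wellfounded, and its transitive collapse has the form $J^\nu_\beta(\sigma)$, where $\nu$ is the collapsed measure. The collapse sends $[z_n]$ to $z_\infty$ for $z\in Z$.
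\end{clm}

\begin{proof}[Proof of Claim~\ref{c2}]
Suppose that $t(\vec z_n,\vec c\,)$ is an ordinal for all large $n$. Consider the map sending $\vec x$ to $t(\vec x,\vec c\,)$ if this is an ordinal, and to $0$ otherwise. It induces a prewellordering in $\A$. So $t(\vec z_n,\vec c\,)$ is eventually constant, and its value is in $Y$ because $\vec z_n\in\sigma$. In particular, the ordinals of $\K$ are wellordered and its integers are standard.

Fullness, applied to the relations $y=t(\vec x,\vec c\,)$, shows that every real of $\K$ is $[z_n]$ for some $z\in Z$. The digits of this real are those of $z_\infty$. So the reals of $\K$ correspond exactly to the members of $\sigma$.

By (1), $\K$ is extensional and is closed under the basic functions, which it computes coordinatewise. Moreover, each element of $\K$ belongs to one of its levels $S^\K_\gamma$. For $m>1$ this follows from (1), since belonging to a level is a $\Sigma_1$ property. For $m=1$, Lemma~\ref{skolem}(1) puts all the values of a given term into one level of $\W$ whose defining sequence lies in $B$, and (1) again applies. Each successor level is generated from its predecessor by functions rudimentary in $\mu$. Hence induction along the ordinals of $\K$ shows that every $S_\gamma^\K$ lies in the wellfounded part, and collapses to the corresponding true level over $\sigma$. There is no last level, and the claim follows.
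\end{proof}

We may now regard the ordinals of $\K$ as actual ordinals, so that
\begin{equation}\label{sandwich}
I\subseteq\OR^\K\subseteq\OR\cap Y.
\end{equation}
Let $\seq{c_\xi:\xi<\omega_1}$ enumerate $I$ in increasing order. By Claim~\ref{c1}, $\xi\mapsto\otp(Y\cap c_\xi)$ is an increasing continuous map from $\omega_1$ to $\omega_1$. Let $E$ be its closed unbounded set of fixed points. By \eqref{sandwich}, the collapsing maps of $\K$ and of $Y$ both send $c_\xi$ to $\xi$ for $\xi\in E$, and both send $\kappa$ to $\omega_1$.

\begin{clm}\label{c3} $\K$ and $Y$ have the same transitive collapse.
\end{clm}

\begin{proof}[Proof of Claim~\ref{c3}]
Let $\F$ be the filter on $\omega_1$ generated by the tails of $E$. By Lemma~\ref{setup}(5), the collapsed measure of $Y$ is the restriction of $\F$ to the collapse of $Y$. The same is true of $\K$. For if $u_n\subseteq\kappa$ for all large $n$, then a single tail of $I$ works in Lemma~\ref{setup}(5) for all these $u_n$. For each $c$ in that tail, $\K$ satisfies $\mu([u_n])\leftrightarrow c\in[u_n]$.

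The collapses of $\K$ and $Y$ are therefore $J^\F_\beta(\sigma)$ and $J^\F_{\beta'}(\sigma)$ for some $\beta$ and $\beta'$, and $\beta\le\beta'$ by \eqref{sandwich}. Suppose that $\beta<\beta'$. The inverse of the collapse of $Y$ then embeds $J^\F_\beta(\sigma)$ elementarily into a proper initial segment of $\W$. Since $\K$ realizes $\Upsilon$, so does this segment. This contradicts Lemma~\ref{setup}(2).
\end{proof}

Let $j\colon\K\to Y$ be the resulting isomorphism. Claims~\ref{c1} and~\ref{c2} show that $j$ satisfies (2). For $\alpha\in\OR^\K$ we have
\[\otp(Y\cap j(\alpha))=\otp(\OR^\K\cap\alpha)\le\otp(Y\cap\alpha),\]
and so $j(\alpha)\le\alpha$. As $j\res B\colon B\to\W$ is $\Sigma_m$-elementary, Lemma~\ref{setup}(3) shows that $j$ is the identity on $B$. It also fixes $c_\xi$ for $\xi\in E$. The graphs of the basic functions are in $\Phi$, so (1) and induction on terms give
\[j([t(\vec z_n,\vec c\,)])=t(\vec z_\infty,\vec c\,)\]
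whenever $\vec z\in Z$ and $\vec c$ is taken from $\{c_\xi:\xi\in E\}$.

Finally, let $A\in\G$ be given by $\chi$ and $\vec t$. We may use such a tuple $\vec c$ in its definition. Then $A(\vec z_n)$ holds for all large $n$ if and only if $\K\models\chi([\vec t(\vec z_n,\vec c\,)])$. Applying $j$, this is equivalent to $\W\models\chi(\vec t(\vec z_\infty,\vec c\,))$, that is, to $A(\vec z_\infty)$. This proves (3).
\end{proof}

The family $\A$ does not depend on $q$. Theorem~\ref{limit}, applied to constant threads, shows that it nevertheless accounts for all parameters.

\begin{corollary}\label{union}
For each $\bS{m}(\M)$ set $P\subseteq\R$ there is a tuple $\vec r$ of reals such that $P$ is a union of sections $A_{\vec r}$ with $A\in\A$. If $P\in\M$, then one section suffices.
\end{corollary}

\begin{proof}
Since $\pi$ is elementary, there are $q\in\ran\pi$ and a $\Pi_{m-1}$ formula $\chi$ such that $P=\{x:\W\models\exists v\,\chi(x,v,q)\}$. Let $X$ be suitable for this $q$, and let $\sigma=\R\cap X$. Then $P\in X$. The constant threads with values in $\sigma$ form a set that is full over $X$. Its limit model $\K$ is the substructure of $\W$ consisting of the values $t(\vec y,\vec c\,)$ with $\vec y\in\sigma$ and $\vec c\in I$.

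Take $j$ as in Theorem~\ref{limit}, and write $j^{-1}(q)=t_0(\vec r,\vec c_0)$. For a term $t$ and $\vec c\in I$, let
\[P_{t,\vec c}=\{x:(\exists\vec y\in\R)\ \W\models\chi(x,t(\vec y,\vec c\,),t_0(\vec r,\vec c_0))\}.\]
This set has the form $A_{\vec r}$ with $A\in\A$, so it belongs to $X$. For $x\in\sigma$, the reals $\vec y$ in its definition can be taken from $\sigma$, since the relation being projected is in $\G\subseteq X$. Hence, for $x\in\sigma$, Theorem~\ref{limit}(1,2) gives
\[x\in P\iff\K\models\exists v\,\chi(x,v,j^{-1}(q))\iff x\in P_{t,\vec c}\text{ for some }t,\vec c.\]
By the elementarity of $X$, each $P_{t,\vec c}$ is included in $P$. Let $P'$ be the union of all sections $A_{\vec r}$ with $A\in\A$ that are included in $P$. Then $P'\in X$ and $P\cap\sigma\subseteq P'\subseteq P$. Therefore $P'=P$.

If $P\in\M$, take $q=\pi(P)=P$ and let $\chi$ be $x\in q$. All the sets $P_{t,\vec c}$ are then equal. They agree with $P$ on $\sigma$, and so they equal $P$.
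\end{proof}

\section{Scales over weak real mice}\label{final}

\begin{theorem}[Cunningham; $\ZF+\DC$]\label{mainthm}
If $\M$ is a weak real mouse, $\M\models\AD$ and $m=m(\M)$, then $\bS{m}(\M)$ has the scale property.
\end{theorem}

\begin{proof}
Let $\G$ and $\A$ be as in section~\ref{hulls}. By \eqref{inM}, all sections of members of $\A$ belong to $\M$. They are determined, since $\M\models\AD$ and $\M$ contains all reals. By Theorem~\ref{limit}(3), the hypothesis of Theorem~\ref{criterion} holds.

Let $P\subseteq\R$ be $\bS{m}(\M)$. By Corollary~\ref{union}, $P=\bigcup_{i\in\omega}P_i$, where the $P_i$ are sections of members of $\A$ at one tuple $\vec r$. List the $\A$-norms of the appropriate arity as $\varphi_0,\varphi_1,\dots$. By Theorem~\ref{criterion}, the maps $x\mapsto\varphi_l(x,\vec r)$ form a scale on every $P_i$. For $x\in P$ let $i(x)$ be the least $i$ with $x\in P_i$, and put
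\[\psi_l(x)=\seq{i(x),\varphi_l(x,\vec r)},\]
identified with its rank in the lexicographic order on $\omega\times\ran\varphi_l$. A sequence along which the $\psi_l$ are eventually constant has $i(x_n)=i$ for some $i$ and all large $n$. Its limit $x$ then lies in $P_i$, so $i(x)\le i$, and $\varphi_l(x,\vec r)\le\lim_n\varphi_l(x_n,\vec r)$. Thus $\seq{\psi_l:l\in\omega}$ is a scale on $P$.

Fix $l$ and $i$. For $x$ with $i(x)=i$, the inequality $\psi_l(x)\le\psi_l(y)$ says that
\[y\notin\bigcup_{i'<i}P_{i'}\quad\text{and}\quad\bigl(y\in P_i\rightarrow\varphi_l(x,\vec r)\le\varphi_l(y,\vec r)\bigr),\]
and likewise for the strict inequality. By \eqref{inM}, the two relations of $(l,x,y)$ associated with the scale are therefore countable unions of sets of reals in $\M$.

It remains to observe that any such union $\bigcup_iD_i$ is $\bS{m}(\M)$. Each $D_i$ belongs to $\oC$ by Fact~\ref{fine}(2). Let $h$ be the partial $\bS{k}(\oC)$ surjection of Fact~\ref{fine}(4). Choose a real $w$ coding a sequence $\seq{(w)_i:i\in\omega}$ with $h((w)_i)=D_i$. Then
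\[x\in\bigcup_iD_i\iff\exists i\,\exists v\,\bigl(v=h((w)_i)\land x\in v\bigr).\]
So the union is $\bS{k}(\oC)$, and hence $\bS{m}(\M)$ by Fact~\ref{fine}(2).
\end{proof}

The argument also recovers Corollary 6.2 of \cite{Part2}.

\begin{corollary}[$\ZF+\DC$]
Under the hypotheses of Theorem~\ref{mainthm}, each set of reals in $\M$ has a $\bS{m}(\M)$-scale all of whose prewellorderings belong to $\M$.
\end{corollary}

\begin{proof}
By Corollary~\ref{union}, we may take all the $P_i$ equal in the preceding proof.
\end{proof}

\begin{rmk}
Determinacy entered only in Lemma~\ref{extend}(2). The first clause in the definition of weakness was used to construct $\W$, and the second to exclude $\beta<\beta'$ in Claim~\ref{c3}.
\end{rmk}

\end{document}
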